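\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\title{Compact moduli of K\"ahler--Einstein Fano manifolds\\ and Weil--Petersson curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct connected components of the K--moduli space of Fano varieties which have arbitrarily large dimension and parametrize only smooth varieties. The corresponding K\"ahler--Einstein metrics have moduli but never degenerate. As an application, every projective variety is the base of a smooth family of K\"ahler--Einstein Fano manifolds with finite moduli map. In particular the Weil--Petersson metric of Fano manifolds can have positive holomorphic sectional curvature. The proof identifies the K--stability of certain Fano manifolds with the GIT stability of configurations of hyperplane sections of a quadric.
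\end{abstract}

\section{Introduction and statement of results}

Moduli spaces of K\"ahler--Einstein manifolds carry a natural K\"ahler metric, the Weil--Petersson metric \cite{Koi83,FS90}. When the first Chern class is negative, their geometry is hyperbolic. Ahlfors proved that the holomorphic sectional curvature is negative in the case of curves \cite{Ahl61}, and Siu and Schumacher computed the curvature in higher dimension \cite{Siu86,Sch93}. Smooth families of canonically polarized manifolds over $\PP^1$ are trivial \cite{Kov00}, and the bases of effectively parametrized families are Brody and Kobayashi hyperbolic \cite{VZ03,TY15}.

For Fano manifolds the local theory is similar \cite{Sch93,CSYZ22}, but the curvature formula has no evident sign. On the global side, the moduli space of K\"ahler--Einstein Fano manifolds is compactified by Gromov--Hausdorff limits \cite{DS14,LWX19}, inside the projective K--moduli space of K--polystable Fano varieties \cite{LXZ22,Xu25}. Several components have been described, for example those of del Pezzo surfaces \cite{MM93,OSS16} and of cubic threefolds \cite{LX19}. In every positive--dimensional case known to us, singular limits have to be added. This leaves two basic questions.
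\begin{itemize}
\item Must a K\"ahler--Einstein Fano manifold which has moduli degenerate to a singular one? In other words, is every compact connected component of the moduli space of such manifolds a point?
\item Does any form of hyperbolicity survive? For instance, is a smooth family of such manifolds over $\PP^1$ isotrivial, and is the Weil--Petersson holomorphic sectional curvature non--positive?
\end{itemize}
We answer both in the negative.

To describe the examples, fix integers $l\geq 2$ and $n\geq 3$, and put $r=l+1$. Let $V$ be a complex vector space of dimension $r+2$ with a non--degenerate quadratic form, and let $Q\subset\PP(V)$ be the $r$--dimensional quadric. Let $U$ be a vector space of dimension $2n$ with a symplectic form $\sigma\in\Lambda^2U^*$. Projective spaces and bundles always parametrize lines. A {\it configuration} is a point $h=(h_1,\dots,h_l)$ of $\PP(V^*)^l$, that is, an $l$--tuple of hyperplane sections $D_i=\{h_i=0\}$ of $Q$. We attach to it the variety
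$$X_h\subset Q\times\bigl(\PP(U)\times\PP(\Lambda^2U\oplus V)\bigr)^l$$
of points $\bigl(q,(x_i,[p_i:z_i])_{i=1}^l\bigr)$ such that
\begin{equation}\label{eq::def}
p_i\in x_i\wedge U,\qquad z_i\in q,\qquad \sigma(p_i)=h_i(z_i)\qquad (1\leq i\leq l).
\end{equation}
This is a smooth Fano manifold of dimension $r+l(4n-3)$ for {\it every} $h$, even if the $D_i$'s are singular or coincide. The group $SO(V)$ acts on configurations, and we take GIT stability with respect to $\cO(1,\dots,1)$. All our results rest on the following

\begin{thm}\label{thm::stab}
Fix $l\geq2$ and let $n$ be sufficiently large. Then $X_h$ is K--semistable if and only if $h$ is semistable, and $X_h$ admits a K\"ahler--Einstein metric if and only if $h$ is polystable.
\end{thm}

The quotient $M_l=\PP(V^*)^l/\!/SO(V)$ is a projective toric variety of dimension $l(l-1)/2$, on which the symmetric group $\mathfrak S_l$ acts.

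\begin{thm}\label{thm::comp}
For $l$ and $n$ as in theorem \ref{thm::stab}, the map $h\mapsto X_h$ induces an isomorphism of $M_l/\mathfrak S_l$ onto a connected component of the K--moduli space. Every K--semistable Fano variety lying over this component is one of the $X_h$'s, and hence is smooth.
\end{thm}

\begin{cor}\label{cor::cpt}
The K\"ahler--Einstein manifolds of this component, normalized by ${\rm Ric}(g)=g$, form a compact set in the $C^\infty$ Cheeger--Gromov topology.
\end{cor}

A compact coarse moduli space does not by itself give complete families of K\"ahler--Einstein manifolds, because of strictly semistable members. Such families do exist here, over any base.

\begin{thm}\label{thm::base}
For every projective variety $B$ there is a smooth projective morphism $\mathcal X\to B$ whose fibers are all K\"ahler--Einstein Fano manifolds, with automorphism groups of constant dimension, and whose moduli map is finite.
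\end{thm}

The Weil--Petersson metric is smooth, in the orbifold sense, on the strata of the moduli space where the automorphism group has constant dimension. On one of these we get\begin{cor}\label{cor::WP}
The Weil--Petersson metric of K\"ahler--Einstein Fano manifolds has positive holomorphic sectional curvature at some point and in some direction.
\end{cor}

\begin{ex}[Two hyperplane sections of a quadric threefold]
For $l=2$ the component is $\PP^1$, with coordinate
$$\tau=\frac{\langle h_1,h_2\rangle^2}{\langle h_1,h_1\rangle\langle h_2,h_2\rangle}.$$
The polystable configuration with $\tau=1$ has $D_1=D_2$, and the one with $\tau=\infty$ consists of two cones. At both points the automorphism group of $X_h$ grows, while $X_h$ stays smooth and K\"ahler--Einstein.
\end{ex}

Let us outline the proof and its sources. The projection $X_h\to Q$ is a smooth morphism. Its general fiber is a product of $l$ flag manifolds, and over $D_i$ the $i$-th factor jumps to a non--homogeneous Fano manifold. This jump is the degeneration of the projectivized tangent bundle of $\PP^{2n-1}$ given by a null--correlation bundle, see \cite{WW18}. We count highest weight vectors, as one does for spherical varieties \cite{Del20}, and find that the K--stability of $X_h$ is governed by that of a pair $(Q,c\sum D_i)$. Reductions of this kind are known for Casagrande--Druel varieties \cite{CDFKM25}, but there the total space becomes singular when the divisor does. The constant $c$ is an explicit barycenter, and our choice of dimensions makes it positive and small. For small coefficients the K--stability of a pair is known in several cases to reduce to GIT \cite{GMS21,ADL24}. We need an effective form of this principle, which we obtain by interpolation as in \cite{LS14}.

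The examples have large dimension and positive--dimensional automorphism groups. We do not know whether there are examples with finite automorphism group.

\section{Stability of configurations of hyperplanes}

We begin with the facts on K--stability that we use; a general reference is \cite{Xu25}. A {\it divisorial valuation} is a positive rational multiple of $\ord_E$, for a prime divisor $E$ over the variety. For such a valuation $w$ and an ample line bundle $L$ one sets
$$S(L;w)=\lim_{m\to\infty}\frac{1}{m\,h^0(mL)}\sum_\alpha w(s_\alpha),$$
where $(s_\alpha)$ is a basis of $H^0(mL)$ compatible with the filtration defined by $w$ \cite{BJ20}. This is homogeneous of degree one in $L$. For a log Fano pair $(X,\Delta)$ put
$$\beta_{X,\Delta}(w)=A_X(w)-w(\Delta)-S(-K_X-\Delta;w),$$
where $A_X$ is the log discrepancy. These quantities are taken to be zero for the trivial valuation.

Given a $\C^\times$--action $\lambda$ on a vector space, $\wt_\lambda(f)$ denotes the lowest weight occurring in a vector $f\neq0$. A valuation $w$ is {\it of product type} if there are a linearized $\C^\times$--action $\lambda$ on $(X,\Delta)$ and constants $a>0$ and $b$ such that $w(f)=a\wt_\lambda(f)+bm$ for all non--zero $f\in H^0(mL)$, with $L$ a Cartier multiple of $-K_X-\Delta$. We shall use the following results.
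\begin{enumerate}\renewcommand{\labelenumi}{(K\arabic{enumi})}
\item The pair is K--semistable if and only if $\beta\geq0$ on all divisorial valuations \cite{Fuj19,Li17}. This is an open condition in families \cite{BLX22}.
\item If a reductive group $G$ acts on the pair, it is enough to test $G$--invariant divisorial valuations. If moreover those with $\beta=0$ are of product type, the pair is K--polystable \cite{Zhu21}.
\item On a K--polystable pair, a divisorial valuation with $\beta=0$ is of product type \cite[Theorem 4.1]{BX19}.
\item A Fano manifold admits a K\"ahler--Einstein metric if and only if it is K--polystable \cite{Ber16,CDS15,Tia15}.
\item K--semistable Fano varieties of given dimension and volume form a stack of finite type $\mathcal M$ with a projective good moduli space $\pi:\mathcal M\to M$. The map $\pi$ is closed. Each fiber contains exactly one K--polystable variety, which lies in the closure of every point of the fiber \cite{LXZ22,Xu25}.
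\end{enumerate}

\subsection{Hyperplane sections of a quadric}

We identify a point of $\PP(V^*)$ with a linear form representing it, and write $\langle\,,\rangle$ for the bilinear form on $V^*$.

\begin{defn}
A configuration $h$ is {\it semistable} if $0$ is not in the closure of the $SO(V)$--orbit of $\hat h=h_1\otimes\dots\otimes h_l$. It is {\it polystable} if this orbit is closed.
\end{defn}

Since $l<\dim V$, the invariants of $l$ linear forms under $SO(V)$ form a polynomial ring on the products $\langle h_i,h_j\rangle$, $i\leq j$ \cite{GW09}. Therefore $M_l$ is the Proj of the algebra spanned by those monomials in these products which have the same degree in every $h_i$. It is toric of dimension $l(l-1)/2$, and $h$ is semistable exactly when one of these monomials does not vanish at $h$.

Let $H=\cO_Q(1)$, so that $-K_Q=rH$. For a valuation $v$ on $Q$ we write $A(v)=A_Q(v)$ and $S(v)=S(H;v)$.

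\begin{lem}\label{lem::two}
If $f_1,f_2\in V^*$ satisfy $\langle f_1,f_2\rangle\neq0$, then for every divisorial valuation $v$ on $Q$ we have
\begin{equation}\label{eq::two}
A(v)\geq \frac{v(f_1)+v(f_2)}{2r}+\Bigl(r-\frac1r\Bigr)S(v).
\end{equation}
\end{lem}

\begin{proof}
By (K1), the claim is that $Q$ with the boundary $\frac1{2r}\,{\rm div}(f_1f_2)$ is K--semistable.

Suppose first that $f_1=f_2=f$, so that $f$ is not isotropic. The group $SO(r+1)$ has two orbits on $Q$, the divisor $D=\{f=0\}$ and its complement. By (K2) it is enough to test $v=\ord_D$. Here $A(v)=1$ and $S(v)=1/(r+1)$, so \eqref{eq::two} is an equality. Taking an average, we get \eqref{eq::two} whenever neither $f_1$ nor $f_2$ is isotropic.

Next suppose that both are isotropic. Then $Q=\{f_1f_2=y_1^2+\dots+y_r^2\}$ in suitable coordinates, and we may assume that $v$ is invariant under $\C^\times\times SO(r)$. All non--zero linear forms in $y$ then have the same value $\mu$, and $\alpha=v(f_1)+v(f_2)$ satisfies $\alpha\geq2\mu$. If $\mathcal H_k$ is the space of harmonic forms of degree $k$ in $y$, then
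$$H^0(Q,mH)=\bigoplus_{i+j+k=m}f_1^if_2^j\,\mathcal H_k$$
is a sum of pairwise non--isomorphic irreducible modules. The space $\mathcal H_k$ contains the $k$-th power of an isotropic linear form, so $v=k\mu$ on it. Its dimension is asymptotic to a constant times $k^{r-2}$. Integration over the simplex gives
$$S(v)=\frac{\alpha+(r-1)\mu}{r+1}.$$
We also have $A(v)\geq\alpha+(r-2)\mu$. Indeed, if $\mu=0$ then ${\rm div}(f_1f_2)$ has normal crossings at the generic point of the center of $v$. If $\mu>0$ the center is the vertex of one of the two cones, and blowing it up gives a local log resolution and the bound $A(v)\geq r\mu+(\alpha-2\mu)$. Hence the left side of \eqref{eq::two} exceeds the right side by at least
$$\alpha+(r-2)\mu-\frac{\alpha}{2r}-\frac{r-1}{r}\bigl(\alpha+(r-1)\mu\bigr)=\frac{\alpha-2\mu}{2r}\geq0.$$

Finally, suppose that $f_1$ is isotropic and $f_2$ is not. Write $f_2=f_2'+sf_1$ with $f_2'$ isotropic. A one--parameter subgroup of $SO(V)$ fixes $[f_1]$ and moves $[f_2]$ to $[f_2']$ in the limit. This case thus follows from the previous one by openness of K--semistability.
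\end{proof}

For a configuration $h$ and a real number $c$, put
$$\beta_c(v)=A(v)-c\sum_{i=1}^lv(h_i)-(r-lc)S(v).$$
This is the $\beta$--invariant of $(Q,c\sum D_i)$, and it is an affine function of $c$.

\begin{prop}\label{prop::pair}
Let $0<c<1/(lr)$ and let $v$ be a divisorial valuation on $Q$. If $h$ is semistable, then $\beta_c(v)\geq0$. If $h$ is polystable and $\beta_c(v)=0$, then there are a one--parameter subgroup $\lambda$ of $SO(V)$ having every $h_i$ as an eigenvector, and constants $a>0$ and $b$, such that
\begin{equation}\label{eq::vlambda}
v(f)=a\wt_\lambda(f)+bm\qquad\text{for all non--zero }f\in H^0(Q,mH).
\end{equation}
\end{prop}

\begin{proof}
Choose a non--vanishing monomial $\prod_{i\leq j}\langle h_i,h_j\rangle^{m_{ij}}$ of degree $d>0$ in every $h_i$. Then $\sum m_{ij}=ld/2$ and $\sum m_{ij}(v(h_i)+v(h_j))=d\sum v(h_i)$. Averaging \eqref{eq::two} with the weights $m_{ij}$ gives $\beta_{1/(lr)}(v)\geq0$. Since $Q$ is K\"ahler--Einstein, we also have $\beta_0(v)\geq0$. Hence $\beta_c(v)\geq0$, and equality forces $\beta_0(v)=0$.

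Assume that equality holds and that $h$ is polystable. By (K3), $v$ has the form \eqref{eq::vlambda} for some one--parameter subgroup $\lambda$ of $SO(V)$. The weights of $\lambda$ on $H^0(Q,mH)$ add up to zero, because $SO(V)$ is semisimple. So $S(v)=b$ and
$$0=\beta_c(v)-\beta_0(v)=-ca\sum_i\wt_\lambda(h_i)=-ca\wt_\lambda(\hat h).$$
As the orbit of $\hat h$ is closed, we can choose a maximal compact subgroup $K$ and a $K$--invariant Hermitian norm for which $\hat h$ has minimal norm in its orbit. We have $SO(V)=KP$, where $P$ is the parabolic subgroup preserving the filtration $\wt_\lambda$. Conjugating $\lambda$ by an element of $P$ does not affect \eqref{eq::vlambda}, so we may assume $\lambda(S^1)\subset K$. Decomposing $\hat h$ into weight vectors, we get
$$\|\hat h\|^2\leq\|\lambda(\tau)\hat h\|^2=\sum_{k\geq0}|\tau|^{2k}\|\hat h_k\|^2 .$$
Letting $\tau\to0$ shows that $\hat h=\hat h_0$. Thus each $h_i$ is an eigenvector.
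\end{proof}

The next lemma provides the complete families of theorem \ref{thm::base}.

\begin{lem}\label{lem::PN}
Let $l=2N+3$ and let $W\subset V^*$ be the span of orthonormal vectors $e_0,\dots,e_N$. For every $y\in\PP(W)$ the configuration
$$h(y)=(y,e_0,e_0,e_1,e_1,\dots,e_N,e_N)$$
is polystable, and its stabilizer has Lie algebra $\mathfrak{so}(W^\perp)$. The induced morphism $\PP(W)\to M_l$ is finite.
\end{lem}

\begin{proof}
Let $\lambda$ be a one--parameter subgroup such that $\lambda(\tau)\hat h(y)$ has a limit as $\tau\to0$. If $\langle f,g\rangle\neq0$, then $\wt_\lambda(f)+\wt_\lambda(g)\leq0$. Hence $\wt_\lambda(e_k)\leq0$ for all $k$, and $\wt_\lambda(y)+\wt_\lambda(e_k)\leq0$ for some $k$. Therefore
$$0\leq\wt_\lambda(y)+2\sum_k\wt_\lambda(e_k)\leq\sum_k\wt_\lambda(e_k)\leq0,$$
and all these weights vanish. So $\lambda(\tau)|_W$ converges to an isometric embedding $W\to V^*$. By Witt's theorem this extends to an orthogonal map, whose determinant can be made equal to $1$ by a reflection in $W^\perp$. The limit thus lies in the orbit of $\hat h(y)$, and the orbit is closed by the Hilbert--Mumford criterion \cite[Theorem 1.4]{Kem78}.

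An element of the stabilizer sends $e_k$ to $\pm e_k$, which gives the Lie algebra. Finally, the squares of the coordinates $\langle y,e_k\rangle$ are restrictions of invariants of degree $(2,\dots,2)$, so the map to $M_l$ has finite fibers.
\end{proof}

\section{The manifolds $X_h$}

On $\PP(U)$ let $\xi$ be the hyperplane class and $\cT=(U\otimes\cO)/\cO(-\xi)$. The fiber of $\cT(-\xi)$ at $x$ is $x\wedge U\subset\Lambda^2U$. The form $\sigma$ gives an exact sequence
\begin{equation}\label{eq::null}
0\to \mathcal N(-\xi)\to\cT(-\xi)\to\cO\to0,
\end{equation}
where $\mathcal N\simeq\mathcal N^*$ is the null--correlation bundle, of rank $2n-2$. By the Euler sequence all the cohomology of $\cT(-\xi)$ vanishes. By \eqref{eq::null} the same holds for $\mathcal N$, while $\mathcal N(-\xi)$ has cohomology only in degree one.

Let $Y=Q\times\PP(U)^l$, and mark with an index $i$ whatever is pulled back from the $i$-th copy of $\PP(U)$. Put $\cF_i=\cT_i(-\xi_i)\oplus\cO(-H)$. The map $\cF_i\to\cO$ given by $(p,z)\mapsto\sigma(p)-h_i(z)$ is surjective whatever $h_i$ is. Its kernel is a vector bundle $\cE_i$ fitting in a sequence
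\begin{equation}\label{eq::ext}
0\to\mathcal N_i(-\xi_i)\to\cE_i\to\cO(-H)\to0.
\end{equation}
Equations \eqref{eq::def} say that
$$X_h=\PP(\cE_1)\times_Y\dots\times_Y\PP(\cE_l).$$
In particular $X_h$ is smooth over $Q$. If we twist the summand $\cO(-H)$ of $\cF_i$ by the tautological bundle of the $i$-th copy of $\PP(V^*)$, the same construction gives a smooth projective family over $\PP(V^*)^l$.

Let $\eta_i$ be the hyperplane class of $\PP(\cE_i)$. The map $\cE_i\to\cO(-H)$ gives a section $t_i$ of $\eta_i-H$, with zero divisor $Z_i=\{z_i=0\}$. On $X_h$ we have
\begin{equation}\label{eq::rel}
\sigma(p_i)=t_ih_i.
\end{equation}
The bundle $\cE_i$ has rank $2n-1$ and first Chern class $-(2n-2)\xi_i-H$. Since $r-l=1$, we find
\begin{equation}\label{eq::K}
-K_{X_h}=H+\sum_{i=1}^l\bigl(2\xi_i+(2n-1)\eta_i\bigr).
\end{equation}
This is the restriction of an ample class of the ambient product, so $X_h$ is Fano. The group $G=Sp(U)^l$ acts on $X_h$ over $Q$. Moreover an element of $O(V)$ taking $h$ to $h'$ lifts to an isomorphism $X_h\to X_{h'}$, after a rescaling of the $z_i$'s.

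\begin{lem}\label{lem::iso}
We have $X_h\simeq X_{h'}$ if and only if $h$ and $h'$ lie in the same orbit of $O(V)\times\mathfrak S_l$. Moreover $\dim{\rm Aut}(X_h)=\dim G+\dim SO(V)_h$.
\end{lem}

\begin{proof}
The classes $H,\xi_i,\eta_i$ are base point free and form a basis of the Picard group. The intersection of the $Z_i$'s is the product of $Q$ and $l$ copies of the manifold of flags in $U$ made of a line in an isotropic plane. On it these classes restrict to the generators of the nef cone. Hence they generate the nef cone of $X_h$. Comparing coefficients in \eqref{eq::K}, we see that an isomorphism preserves $H$ and permutes the $\eta_i$'s. In particular it induces an automorphism of $Q$.

The class $H+\eta_i$ defines the map $(q,[p_i:z_i])$. In a fiber of this map, $x_i$ varies in a line if $p_i\neq0$ and in the whole of $\PP(U)$ if $p_i=0$. So the fiber dimension jumps exactly along $\{p_i=0\}$, whose image in $Q$ is $D_i$. This proves the first statement.

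It follows that the image of the Lie algebra of ${\rm Aut}(X_h)$ in $\mathfrak{so}(V)$ is the stabilizer of $h$. A vector field in the kernel descends to each copy of $\PP(U)$, and so gives an element of $\mathfrak{sl}(U)^l$. This element determines the vector field, since the general fiber over $Q$ is ${\rm Fl}(1,2;U)^l$. By \eqref{eq::ext} we have $h^0(\eta_i-H)=1$, so the vector field is tangent to each $Z_i$. The element therefore preserves the isotropic flags, and lies in $\mathfrak{sp}(U)^l$.
\end{proof}

\begin{lem}\label{lem::def}
Every small deformation of $X_h$ is isomorphic to some $X_{h'}$ with $h'$ close to $h$.
\end{lem}

\begin{proof}
The manifold $X=X_h$ is the zero locus of a section of $\bigoplus\cO(\eta_i)$ in $\mathcal P=\PP(\cF_1)\times_Y\dots\times_Y\PP(\cF_l)$. We claim that $H^1(X,T_{\mathcal P}|_X)=0$. We have $H^1(Y,T_Y)=0$ and $H^2(X,\cO)=0$. By the relative Euler sequences it is then enough to show that
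$$H^1(X,\cF_i(\eta_i))=H^1(Y,\cF_i\otimes\cE_i^*)=0.$$
The bundle $\cF_i\otimes\cE_i^*$ has a filtration with quotients
$$\cT_i(H-\xi_i),\qquad \cO,\qquad \cT_i\otimes\mathcal N_i,\qquad \mathcal N_i(\xi_i-H).$$
The first and the last have no cohomology, by the K\"unneth formula. The third is the cokernel of $\mathcal N_i(-\xi_i)\to U\otimes\mathcal N_i$, so its $H^1$ is $H^2(\mathcal N_i(-\xi_i))=0$. This proves the claim.

Thus $\bigoplus H^0(X,\eta_i)\to H^1(X,T_X)$ is onto. Since $H^1(Y,\cO)=0$, the space $H^0(X,\eta_i)$ is a quotient of $H^0(Y,\cF_i^*)=\Lambda^2U^*\oplus V^*$. By the Kodaira--Spencer completeness theorem, every small deformation of $X$ is given by equations $\sigma_i'(p_i)=h_i'(z_i)$ close to \eqref{eq::def}. Each $\sigma_i'$ is still symplectic, and can be carried to $\sigma$ by an element of $GL(U)$.
\end{proof}

\section{The $\beta$--invariant of $X_h$}

In this section we compare the $\beta$--invariant of $X_h$ with $\beta_c$ for a suitable constant $c$. For $0\leq s\leq 2n-1$ put
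$$\varphi_n(s)=(2n-s)\bigl((2n-s)^2-1\bigr)^{2n-3}.$$
Let $\nu_n$ be the probability measure on $[0,2n-1]^l$ with density proportional to
$$(1+s_1+\dots+s_l)^r\,\varphi_n(s_1)\cdots\varphi_n(s_l),$$
and define
$$c_n=1-\int s_1\,d\nu_n.$$

Let $w$ be a $G$--invariant divisorial valuation on $X=X_h$. Its restriction $v$ to $\C(Q)$ is trivial or divisorial. Let $\theta_i=w(t_i)$, and let $u_i$ be the smallest value of $w$ on the coordinates of $p_i$, viewed as sections of $\eta_i$. Since $p_i$ and $t_i$ have no common zero, and by \eqref{eq::rel}, we have
\begin{equation}\label{eq::cone}
\min(\theta_i,u_i)=0,\qquad u_i\leq\theta_i+v(h_i).
\end{equation}

\begin{thm}\label{thm::beta}
With these notations,
$$\beta_X(w)\geq\beta_{c_n}(v)+c_n\sum_{i=1}^l\bigl(\theta_i+v(h_i)-u_i\bigr).$$
\end{thm}

\begin{proof}
We first decompose $R_m=H^0(X,-mK_X)$. Put $k=2n-1$. By \eqref{eq::ext} and \eqref{eq::K}, the direct image of $-mK_X$ on $Y$ has a filtration with quotients
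$$\cO\bigl((m+|j|)H\bigr)\otimes\bigotimes_{i=1}^l \Bigl({\rm Sym}^{mk-j_i}\bigl(\mathcal N_i(\xi_i)\bigr)\otimes\cO(2m\xi_i)\Bigr),$$
where $j\in\{0,\dots,mk\}^l$ and $|j|=\sum j_i$. By the Borel--Weil theorem these have no higher cohomology, and as a $G$--module
$$R_m\simeq\bigoplus_jH^0\bigl(Q,(m+|j|)H\bigr)\otimes\bigotimes_iM_{m,j_i}.$$
Here $M_{m,j_i}$ is the irreducible $Sp(U)$--module of highest weight $2m\varpi_1+(mk-j_i)\varpi_2$. These are pairwise non--isomorphic for fixed $m$.

Let $a_i\in H^0(\xi_i)$ and $b_i\in H^0(\eta_i)$ be the coordinates of $x_i$ and $p_i$ of highest weights $\varpi_1$ and $\varpi_2$. By a dimension count, the highest weight vectors in the $j$-th summand are exactly the sections
$$s_{j,f}=f\prod_it_i^{j_i}a_i^{2m}b_i^{mk-j_i},\qquad 0\neq f\in H^0\bigl(Q,(m+|j|)H\bigr).$$

Since $w$ is invariant, it is constant on the non--zero elements of any irreducible module of sections. The coordinates of $x_i$ have no common zero, so $w(a_i)=0$. The module $\Lambda^2U^*$ is the sum of $\C\sigma$ and the irreducible module generated by $b_i$. Contracting $p_i\wedge p_i=0$ with $\sigma\wedge\sigma$ expresses $\sigma(p_i)^2$ as a quadratic form in the sections of the latter module. Hence $w(\sigma(p_i))\geq w(b_i)$, that is, $w(b_i)=u_i$. We obtain
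\begin{equation}\label{eq::value}
w(s_{j,f})=v(f)+\sum_i\bigl(j_i\theta_i+(mk-j_i)u_i\bigr).
\end{equation}
The filtration of $R_m$ defined by $w$ is $G$--stable, so it is determined by \eqref{eq::value}.

By Weyl's formula, the leading term of the dimension of the $Sp(U)$--module of highest weight $(\mu_1,\mu_2,0,\dots,0)$ is a constant times $(\mu_1^2-\mu_2^2)(\mu_1\mu_2)^{2n-3}$. In our case $\mu_2=mk-j_i$ and $\mu_1=\mu_2+2m$. Thus
$$\dim M_{m,j_i}=C\,m^{4n-4}\varphi_n(j_i/m)+O(m^{4n-5})$$
with $C>0$. Also $h^0(Q,dH)=2d^r/r!+O(d^{r-1})$. So the distribution of $j/m$, weighted by the dimensions of the summands of $R_m$, converges to $\nu_n$. Averaging \eqref{eq::value} over a compatible basis and letting $m\to\infty$, we get
\begin{equation}\label{eq::S}
S(-K_X;w)=(r-lc_n)S(v)+\sum_i\bigl((1-c_n)\theta_i+(2n-2+c_n)u_i\bigr).
\end{equation}

Next we show that
\begin{equation}\label{eq::A}
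A_X(w)\geq A(v)+\sum_i\bigl(\theta_i+(2n-2)u_i\bigr).
\end{equation}
We work near the generic point of the center of $w$. If $\theta_i>0$, take a local equation of $Z_i$. If $u_i>0$, then $t_i$ is a unit. In that case split \eqref{eq::null} locally, and take the $2n-2$ components of $p_i/t_i$ along $\mathcal N_i(-\xi_i)$. These are affine coordinates on the fibers of $\PP(\cE_i)\to Y$, and $w\geq u_i$ on each of them.

The functions chosen in this way define a divisor $\Gamma$ with normal crossings relative to $Q$, and $w(\Gamma)\geq\sum(\theta_i+(2n-2)u_i)$. If $v$ is trivial, \eqref{eq::A} follows because $(X,\Gamma)$ is log canonical. Otherwise write $v=e\cdot\ord_E$, with $E$ a smooth divisor on a smooth birational model $Q'\to Q$. The variety $X'=X\times_QQ'$ is smooth, and the pull--backs of $E$ and $\Gamma$ form a normal crossing divisor on it. Hence $A_{X'}(w)\geq e+w(\Gamma)$. As $K_{X'/X}$ is the pull--back of $K_{Q'/Q}$, we conclude that
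$$A_X(w)=A_{X'}(w)+v(K_{Q'/Q})\geq A(v)+w(\Gamma).$$
This proves \eqref{eq::A}. Subtracting \eqref{eq::S} gives the theorem.
\end{proof}

To combine this with proposition \ref{prop::pair}, we need $c_n$ to fall in a narrow interval. This is the reason for the choice $r=l+1$.

\begin{lem}\label{lem::c}
For fixed $l\geq2$ and $n$ sufficiently large we have $0<c_n<1/(lr)$.
\end{lem}

\begin{proof}
The ratio $\varphi_n(s)/\varphi_n(0)$ tends to $e^{-2s}$, and is at most $(1-s/2n)^{4n-5}\leq e^{-s}$. By dominated convergence $lc_n$ tends to $\delta=l-\mathbb E[J]$, where $J$ is a positive random variable with density proportional to
$$\rho(J)=J^{l-1}(1+J)^{l+1}e^{-2J}.$$
We have to show that $0<\delta<1/(l+1)$. Put $\gamma=\mathbb E[1/(1+J)]$. The derivatives of $J\rho$ and of $\rho$ have integral zero over $(0,\infty)$, which gives
\begin{equation}\label{eq::ibp}
2\delta=(l+1)\gamma-1,\qquad (l-1)\,\mathbb E[1/J]+(l+1)\gamma=2.
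\end{equation}
By Jensen's inequality $\gamma>1/(1+\mathbb E[J])$. The first identity then yields $2\delta>\delta/(1+\mathbb E[J])$, so $\delta>0$.

Applying Jensen's inequality to the convex function $y\mapsto y/(1-y)$ gives $\mathbb E[1/J]\geq\gamma/(1-\gamma)$. Suppose that $\delta\geq1/(l+1)$. Then
$$\gamma\geq\frac{l+3}{(l+1)^2},\qquad\frac{\gamma}{1-\gamma}\geq\frac{l+3}{(l-1)(l+2)}.$$
The left side of the second identity in \eqref{eq::ibp} would be at least $\frac{l+3}{l+2}+\frac{l+3}{l+1}>2$, a contradiction.
\end{proof}

From now on $n$ is chosen as in lemma \ref{lem::c}.

\begin{cor}\label{cor::suff}
If $h$ is semistable, then $X_h$ is K--semistable. If $h$ is polystable, then $X_h$ is K--polystable.
\end{cor}

\begin{proof}
Let $h$ be semistable. By theorem \ref{thm::beta}, proposition \ref{prop::pair} and \eqref{eq::cone}, we have $\beta_X(w)\geq0$ for every $G$--invariant divisorial $w$. The first statement follows from (K2).

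Now let $h$ be polystable and $\beta_X(w)=0$. Since $c_n>0$, we get $\beta_{c_n}(v)=0$ and $u_i=\theta_i+v(h_i)$. By \eqref{eq::cone} this means $\theta_i=0$ and $u_i=v(h_i)$. If $v$ were trivial, $w$ would be trivial by \eqref{eq::value}. So $v$ is divisorial, and has the form \eqref{eq::vlambda} for a one--parameter subgroup $\lambda$ having the $h_i$'s as eigenvectors.

Lift $\lambda$ to an action $\tilde\lambda$ on $X_h$ as follows. It fixes $x_i$ and $p_i$, and it acts on $z_i$ by $\lambda$ times the character which makes $h_i(z_i)$ invariant. This action commutes with $G$. The sections $a_i$ and $b_i$ are invariant, and by \eqref{eq::rel} the section $t_i$ has weight $-\wt_\lambda(h_i)$. Formulas \eqref{eq::vlambda} and \eqref{eq::value} give
\begin{align*}
w(s_{j,f})&=a\wt_\lambda(f)+b(m+|j|)+\sum_i(mk-j_i)\bigl(a\wt_\lambda(h_i)+b\bigr)\\
&=a\wt_{\tilde\lambda}(s_{j,f})+m\Bigl(b+k\sum_iv(h_i)\Bigr).
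\end{align*}
Two $G$--stable filtrations of $R_m$ which agree on highest weight vectors are equal. Hence $w$ is of product type, and (K2) applies.
\end{proof}

\section{Proofs of theorems \ref{thm::stab}, \ref{thm::comp} and \ref{thm::base}}

Let $\pi:\mathcal M\to M$ be as in (K5), for the dimension and the volume of the $X_h$'s. We start with the description of the component, since the remaining implications of theorem \ref{thm::stab} follow from it.

\begin{proof}[Proof of theorem \ref{thm::comp}]
By corollary \ref{cor::suff}, the family of the $X_h$'s defines a morphism from the semistable locus of $\PP(V^*)^l$ to $\mathcal M$. By lemma \ref{lem::def} its image $\mathcal U$ is open. The composition with $\pi$ is invariant under $SO(V)\times\mathfrak S_l$, so it induces a morphism
$$\Phi:M_l/\mathfrak S_l\to M$$
with image $\pi(\mathcal U)$. As the source is projective and irreducible, this image is closed and connected.

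Every point of $\pi(\mathcal U)$ is the image of some $X_h$ with $h$ polystable. By corollary \ref{cor::suff}, this $X_h$ is the K--polystable point of its fiber. It lies in the closure of every point of the fiber, so the open set $\mathcal U$ contains the whole fiber. Thus $\mathcal U=\pi^{-1}(\pi(\mathcal U))$. Since $\pi$ is closed, $\pi(\mathcal U)$ is open. It is therefore a connected component of $M$, and every variety lying over it is some $X_h$ with $h$ semistable.

If $h$ and $h'$ are polystable and have the same image in $M$, then $X_h\simeq X_{h'}$. The products $\langle h_i,h_j\rangle$ are invariant under $O(V)$, so by lemma \ref{lem::iso} $h$ and $h'$ define the same point of $M_l/\mathfrak S_l$. Hence $\Phi$ is injective. Deformations of Fano manifolds are unobstructed, so $\mathcal U$ is smooth and its good moduli space $\pi(\mathcal U)$ is normal \cite{Alp13}. By Zariski's main theorem $\Phi$ is an isomorphism onto it.
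\end{proof}

\begin{proof}[Proof of theorem \ref{thm::stab}]
The ``if'' parts follow from corollary \ref{cor::suff} and (K4). The set of configurations with $X_h$ K--semistable is Zariski open, hence connected, so it maps to $\mathcal U$. If $X_h$ is K--semistable, it is therefore isomorphic to $X_{h'}$ with $h'$ semistable, and $h$ is semistable by lemma \ref{lem::iso}. Suppose moreover that $X_h$ is K--polystable, and let $h''$ be a polystable configuration with the same image in $M_l$. Then $X_h\simeq X_{h''}$ by (K5), and $h$ is polystable by the same lemma.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor::cpt}]
By \cite{DS14}, any sequence of these manifolds has a subsequence converging in the Gromov--Hausdorff sense to a K\"ahler--Einstein Fano variety, and the convergence is smooth on the non--singular locus of the limit. This variety is also the limit of the subsequence in $M$ \cite{LWX19}. By theorem \ref{thm::comp} it is non--singular and belongs to the same component.
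\end{proof}

\begin{proof}[Proof of theorem \ref{thm::base}]
Embed $B$ in $\PP^N$ and take $l=2N+3$. Restrict the family of the $X_h$'s to the configurations $h(y)$ of lemma \ref{lem::PN}, with $y\in B$. The fibers are K\"ahler--Einstein by theorem \ref{thm::stab}, and their automorphism groups have constant dimension by lemma \ref{lem::iso}. The moduli map is finite by lemma \ref{lem::PN} and theorem \ref{thm::comp}.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor::WP}]
Take $B=\PP^1$ in theorem \ref{thm::base}. Since the automorphism groups have constant dimension, the Weil--Petersson form of the family is smooth and semipositive, and it is positive where the Kodaira--Spencer map does not vanish \cite{FS90}. It is not identically zero, because the family is not locally trivial.

In an affine coordinate $\zeta$ write the corresponding metric as $\rho\,|d\zeta|^2$. Then $\rho\to0$ as $\zeta\to\infty$, so $\rho$ attains a positive maximum. If the Gauss curvature were non--positive on $\{\rho>0\}$, the function $\log\rho$ would be subharmonic there. The maximum principle would then make $\rho$ constant on $\C$, which is impossible. So the Gauss curvature is positive at some point. Near that point $B$ is immersed in the Kuranishi space of the fiber, inside the smooth locus where the automorphism group keeps the same dimension. Holomorphic sectional curvature does not increase on passing to a complex submanifold. Hence the Weil--Petersson metric of this stratum has positive holomorphic sectional curvature in the direction of $B$.
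\end{proof}

\end{document}
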